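\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\seg}{seg}

\title{On $k$-means for segments via grids and sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabello and Giannopoulos showed that, for fixed $k$, the $k$-means problem for $n$ segments in $\RR^2$ under the Hausdorff distance can be approximated within a factor $1+\eps$, with constant probability, in time $O(n+\eps^{-O(k)})$. We give a short proof whose only outside tool is Hoeffding's inequality. The Hausdorff distance between two segments controls the distances between their endpoints, so a few grids contain a nearly optimal solution. A small random sample then suffices to select a good grid solution. The running time improves to $O(n+\eps^{-4k-2}\log^{k+1}(\eps^{-1}))$. With two textbook facts of real algebraic geometry in place of the grids, we also recover the extension to polylines.
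\end{abstract}

\section{Introduction}

In $k$-\emph{means} clustering, we represent a finite subset of a metric space by $k$ \emph{centers}. Each input element pays its squared distance to the nearest center, and the total payment should be as small as possible. Cabello and Giannopoulos~\cite{CG23} gave an approximation scheme for the case where the inputs and the centers are segments in the plane, compared by the Hausdorff distance.

Their proof decomposes the objective into algebraic pieces in order to apply an optimization theorem of Vigneron~\cite{Vig14}. To shrink the input first, it uses the coreset theorem of~\cite{FL11,FSS20}, which in turn needs a bound on a VC-dimension and a bicriteria approximation algorithm~\cite{Chen09}. We show that their theorem can be proved without any of these tools.

\subsection{Formalization of the problem}

Let $\Seg$ be the set of closed segments in $\RR^2$, including those of length zero. The Hausdorff distance $d_H(s,s')$ is the least $r$ such that each point of $s$ is within distance $r$ of $s'$, and vice versa. We abbreviate $d_H$ to $d$. The input is a family $S$ of $n$ unweighted segments. A \emph{solution} is a nonempty set $X\subset\Seg$ of at most $k$ centers, which need not belong to $S$. We put
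\[
  d(s,X):=\min_{x\in X}d(s,x),\qquad
  \cost(X):=\sum_{s\in S}d^2(s,X),\qquad
  \opt:=\min_X\cost(X).
\]
Adding centers never increases the cost, so a solution can always be padded to exactly $k$ centers.

\subsection{Results}

For fixed $k$, the main theorem of~\cite{CG23} provides a solution of cost at most $(1+\eps)\opt$, with probability at least $1-\delta$, in time
\begin{equation}\label{eq:old}
  O\Bigl(\bigl(n+\eps^{-16k+4-\eta}+\eps^{-12k-3}\log^{4k+1}(\eps^{-1})\bigr)\log(1/\delta)\Bigr)
\end{equation}
for any $\eta>0$. Our Theorem~\ref{thm:main} gives the same guarantee within the smaller bound
\[
  O\Bigl(\bigl(n+\eps^{-4k-2}\log^{k+1}(\eps^{-1})\bigr)\log(1/\delta)\Bigr).
\]

The simplification comes from making the set of solutions finite \emph{before} sampling. In Section~\ref{sec:grid} we list $O(\eps^{-4}\log n)$ candidate centers. Optimization then becomes exhaustive search, and the sample of Section~\ref{sec:sample} needs only a union bound. The resulting factors $\log n$ disappear into the term $O(n)$, as we check in Section~\ref{sec:together}.

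Section~\ref{sec:polylines} is not needed for the main theorem. There we recover the bound $O((n+\eps^{-O(k\ell)})\log(1/\delta))$ of~\cite{CG23} for polylines with at most $\ell=O(1)$ segments.

\subsection{Related work}

The techniques we use are known from the clustering of points. Our contribution is to observe that, because of Lemma~\ref{le:endpoints}, their most basic forms suffice for segments. That lemma is elementary and may well be folklore.

Small sets of candidate centers go back to Matou\v{s}ek~\cite{Mat00}, and grids of geometrically varying scale around a rough solution to Har-Peled and Mazumdar~\cite{HM04}. Our rough solution is the $k$-means++ seeding of Arthur and Vassilvitskii~\cite{AV07}. We analyze it by a crude version of the argument of Aggarwal, Deshpande and Kannan~\cite{ADK09}.

Like~\cite{CG23}, we sample by sensitivity, an idea of Langberg and Schulman~\cite{LS10}. The short derivation of~\eqref{eq:bounded} below follows Bachem, Lucic and Krause~\cite[Lemma~2.2]{BLK17}. Union bounds over discretized solutions appear in Chen~\cite{Chen09}, and samples that need only be accurate for candidate solutions appear in Feldman, Monemizadeh and Sohler~\cite{FMS07}.

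Small covers of metric balls have also been used for $k$-median by Ackermann, Bl\"omer and Sohler~\cite{ABS10} and by Nath and Taylor~\cite{NT20}, who treat finite point sets under the Hausdorff distance. In their running times, $n$ is multiplied by a function of $\eps$.

\subsection{Definitions and notation}

Constants in the $O$-notation may depend on $k$, and $\eps\in(0,1/2)$ throughout. We work in the real RAM with square roots and random numbers. The distance between two segments is attained at an endpoint of one of them, so it takes constant time to compute.

Given a solution $X$, assign each input to a nearest center. The \emph{cluster} $S_x$ consists of the inputs assigned to $x\in X$, and $n_x:=|S_x|$. We fix an optimal solution $X^*$ with no empty cluster, and reserve the letter $o$ for its centers. We will use the triangle inequality in the following form.

\begin{lemma}\label{le:triangle}
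For any solutions $X,Y$ and any $\gamma\in(0,1]$:
\begin{enumerate}
\item[(a)] $n_x\,d^2(x,Y)\le 2\cost(X)+2\cost(Y)$ for each $x\in X$;
\item[(b)] $\cost(Y)\le(1+\gamma)\cost(X)+\frac{2}{\gamma}\sum_{x\in X}n_x\,d^2(x,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $(u+v)^2\le(1+\gamma)u^2+\frac2\gamma v^2$. For (a), square $d(x,Y)\le d(s,x)+d(s,Y)$, taking $\gamma=1$, and sum over $s\in S_x$. For (b), square $d(s,Y)\le d(s,x)+d(x,Y)$ and sum over all $x\in X$ and $s\in S_x$.
\end{proof}

\section{A grid approach to $k$-means in $(\Seg,d_H)$}
\label{sec:grid}

For $z\in\RR^4$, let $\seg(z)$ be the segment with endpoints $(z_1,z_2)$ and $(z_3,z_4)$. Up to the order of the endpoints, this parameterization distorts distances only by a constant factor.

\begin{lemma}\label{le:endpoints}
Let $z\in\RR^4$.
\begin{enumerate}
\item[(a)] For each $z'\in\RR^4$ we have $d(\seg(z),\seg(z'))\le\sqrt2\,\|z-z'\|_\infty$.
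\item[(b)] Each segment at distance $r$ from $\seg(z)$ equals $\seg(z')$ for some $z'$ with $\|z-z'\|_\infty\le\sqrt2\,r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $pq$ for $\seg(z)$ and $p'q'$ for the other segment. For $\lambda\in[0,1]$, the points $(1-\lambda)p+\lambda q$ and $(1-\lambda)p'+\lambda q'$ are at distance at most $\max\{|pp'|,|qq'|\}$. This gives (a).

For (b), it suffices to label $p',q'$ so that $|pp'|,|qq'|\le\sqrt2\,r$. After a rigid motion, $pq$ lies on the horizontal axis and $p_1\le q_1$. Choose the labels so that $p'_1\le q'_1$. Projection onto the axis does not increase distances, so the intervals $[p_1,q_1]$ and $[p'_1,q'_1]$ are at Hausdorff distance at most $r$. Hence $|p_1-p'_1|\le r$ and $|q_1-q'_1|\le r$. As $p'$ and $q'$ are also within distance $r$ of the axis, the claim follows.
\end{proof}

Now let $A$ be any solution, of cost $\Phi$. An optimal center $o$ lies within distance $2\sqrt{\Phi/n_o}$ of $A$, and we can afford to move it by an $\eps$ fraction of this amount. We therefore need one grid for each order of magnitude of $n_o$.

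\begin{lemma}\label{le:grid}
Given a solution $A$ and its cost $\Phi>0$, we can list in time $O(\eps^{-4}\log(2n))$ a set $C$ of segments that contains a solution $Y$ with $\cost(Y)\le\opt+9k\eps\Phi$.
\end{lemma}
\begin{proof}
Write each $a\in A$ as $\seg(z_a)$. For the integers $0\le j\le\log_2n$, put $r_j:=\sqrt{\Phi/2^j}$, and let
\[
  C:=\bigl\{\seg(z_a+\eps r_jv)\;\bigm|\;a\in A,\ \ 0\le j\le\log_2n,\ \ v\in\mathbb{Z}^4,\ \ \|v\|_\infty\le3/\eps\bigr\}.
\]
Consider $o\in X^*$ and choose $j$ with $2^j\le n_o<2^{j+1}$. Since $\opt\le\Phi$, Lemma~\ref{le:triangle}(a) gives $n_o\,d^2(o,A)\le4\Phi$, so $d(o,a)\le2r_j$ for some $a\in A$. By Lemma~\ref{le:endpoints}(b), $o=\seg(z)$ with $\|z-z_a\|_\infty\le3r_j$. Round each coordinate of $z-z_a$ towards zero to a multiple of $\eps r_j$. By Lemma~\ref{le:endpoints}(a), this yields a segment $o'\in C$ with
\[
  n_o\,d^2(o,o')~\le~2^{j+1}\cdot2\eps^2r_j^2~=~4\eps^2\Phi.
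\]
For $Y:=\{o'\mid o\in X^*\}$, Lemma~\ref{le:triangle}(b) with $\gamma=\eps$ gives
$\cost(Y)\le(1+\eps)\opt+8k\eps\Phi\le\opt+9k\eps\Phi$.
\end{proof}

\section{A sample for $k$-means in a metric space}
\label{sec:sample}

It remains to find a solution $A$ of cost $O(\opt)$, and to compare the solutions contained in $C$ without reading all of $S$ for each. Both steps work in any metric space where a distance takes constant time to compute.

\begin{lemma}\label{le:rough}
In time $O(n)$ we can compute a solution $A\subseteq S$ that satisfies $\cost(A)\le18k\opt$ with probability at least $(24k)^{-k}$.
\end{lemma}
\begin{proof}
We build $A$ by $k$ draws from $S$. The first is uniform. Each later one picks $s$ with probability $d^2(s,A)/\cost(A)$ for the current set $A$. We stop early if $\cost(A)=0$.

Call $o\in X^*$ \emph{served} if $n_o\,d^2(o,A)\le8\opt$. When all centers are served, Lemma~\ref{le:triangle}(b) with $\gamma=1$ gives $\cost(A)\le(2+16k)\opt\le18k\opt$. A served center stays served. It thus suffices to show that, while some center is unserved, the next draw serves a new one with probability at least $1/(24k)$.

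The \emph{core} of $o$ consists of those $s\in S_o$ with $n_o\,d^2(s,o)\le2\opt$. By Markov's inequality it contains at least half of $S_o$, and drawing any of its elements serves $o$. In particular, the first draw serves a center with probability at least $1/2$.

For a later draw, take $o$ maximizing $M:=n_o\,d^2(o,A)$, so that $M>8\opt$. Each $s$ in the core of $o$ has $d(s,o)\le d(o,A)/2$, and hence $d(s,A)\ge d(o,A)/2$. The core therefore contributes at least $M/8$ to $\cost(A)$. On the other hand, $\cost(A)\le2\opt+2kM\le3kM$ by Lemma~\ref{le:triangle}(b). So the draw lands in this core with probability at least $1/(24k)$.
\end{proof}

Fix the computed solution $A$, and suppose that $\Phi:=\cost(A)$ is positive. Since $A\subseteq S$, its clusters are nonempty, and
\[
  \mu(s):=\frac1{|A|+1}\left(\frac{d^2(s,A)}{\Phi}+\frac1{n_a}\right)\qquad(a\in A,\ s\in S_a)
\]
is a probability distribution on $S$. For a solution $X$, put
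\[
  g_X(s):=d^2(s,X)/\mu(s)\qquad\text{and}\qquad\Phi_X:=\Phi+\cost(X).
\]
The mean of $g_X$ under $\mu$ is $\cost(X)$. For $s\in S_a$, Lemma~\ref{le:triangle}(a) gives
\[
  d^2(s,X)~\le~2d^2(s,a)+2d^2(a,X)~\le~2d^2(s,A)+\frac{4\Phi_X}{n_a}~\le~4(k+1)\,\Phi_X\,\mu(s),
\]
and therefore
\begin{equation}\label{eq:bounded}
  0\le g_X(s)\le8k\,\Phi_X\qquad\text{for all }s\in S.
\end{equation}
We draw $t_1,\dots,t_m$ independently from $\mu$, which takes time $O(n+m\log n)$ by binary search on prefix sums. We estimate $\cost(X)$ in time $O(m)$ by
\[
  \est(X):=\frac1m\sum_{i=1}^m g_X(t_i).
\]

\begin{lemma}\label{le:estimate}
Let $\XX$ be a family of at most $N$ solutions, fixed before the sample is drawn, and let $m\ge(8k/\eps)^2\ln(2N)$. With probability at least $1/2$,
\[
  \forall X\in\XX:\qquad|\est(X)-\cost(X)|\le\eps\,\Phi_X.
\]
\end{lemma}
\begin{proof}
By Hoeffding's inequality~\cite{Hoe63}, the average of $m$ independent random variables with values in $[0,B]$ differs from its mean by more than $\theta$ with probability at most $2\exp(-2m\theta^2/B^2)$. By~\eqref{eq:bounded} we may take $B=8k\Phi_X$ and $\theta=\eps\Phi_X$. Each $X$ then fails with probability at most $2(2N)^{-2}\le1/(2N)$, and we sum over $\XX$.
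\end{proof}

\section{Putting the pieces together}
\label{sec:together}

One run of the algorithm has three steps.
\begin{enumerate}
\item Compute $A$ by Lemma~\ref{le:rough}. If its cost $\Phi$ is zero, return $A$.
\item List the set $C$ of Lemma~\ref{le:grid}. Let $\XX$ be the family of solutions contained in $C$, and $N:=|C|^k$.
\item Draw the sample of Lemma~\ref{le:estimate}, and return a solution $Z\in\XX$ that minimizes $\est(Z)$.
\end{enumerate}

With probability at least $\frac12(24k)^{-k}$, the conclusions of Lemmas~\ref{le:rough} and~\ref{le:estimate} both hold. In that case, comparing $Z$ with the solution $Y\in\XX$ of Lemma~\ref{le:grid} gives
\[
  (1-\eps)\cost(Z)~\le~\est(Z)+\eps\Phi~\le~\est(Y)+\eps\Phi~\le~(1+\eps)\cost(Y)+2\eps\Phi.
\]
Since $\cost(Y)\le\opt+9k\eps\Phi$ and $\Phi\le18k\opt$, we get $\cost(Z)\le(1+O(\eps))\opt$. Dividing $\eps$ by a suitable constant at the start turns this factor into $1+\eps$.

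For the running time, let $L:=\log(n/\eps)$. We have $|C|=O(\eps^{-4}L)$ and can take $m=O(\eps^{-2}L)$. A run therefore takes time
\[
  O(n+m\log n+Nm)~=~O\bigl(n+\eps^{-4k-2}L^{k+1}\bigr).
\]
To remove $n$ from the logarithm, we use the standard fact that, for constants $b,c>0$,
\begin{equation}\label{eq:absorb}
  \eps^{-b}L^c~=~O\bigl(n+\eps^{-b}\log^c(\eps^{-1})\bigr).
\end{equation}
Indeed, if $n\le\eps^{-2b}$ then $L=O(\log(\eps^{-1}))$, and otherwise the left side is $O(\sqrt n\log^cn)$.

Finally, a run succeeds with constant probability. We make $O(\log(1/\delta))$ independent runs, compute the true cost of each output in time $O(n)$, and keep the cheapest. This proves the main theorem, and with it the bound~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
Fix a positive integer $k$. Given $n$ segments in the plane and $\eps,\delta\in(0,1/2)$, we can compute in time
\[
  O\Bigl(\bigl(n+\eps^{-4k-2}\log^{k+1}(\eps^{-1})\bigr)\log(1/\delta)\Bigr)
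\]
a set of $k$ segments whose cost is at most $(1+\eps)\opt$ with probability at least $1-\delta$.
\end{theorem}

\section{Extension to polylines}
\label{sec:polylines}

Now let the inputs and the centers be polylines with at most $\ell$ segments, where $\ell$ is fixed. Repeating vertices and centers if necessary, we describe a solution $X$ by a point of $\RR^\kappa$, where $\kappa:=2k(\ell+1)$. Lemma~\ref{le:triangle} and Section~\ref{sec:sample} still apply. Lemma~\ref{le:endpoints}(b) has no analogue, since a vertex can slide along a straight part of a polyline without changing it as a set. We therefore discretize the distances rather than the vertices, in the spirit of Vigneron~\cite{Vig14}.

In this section we make the usual assumption that real roots of polynomials of constant degree can be found in constant time. We use two facts from~\cite{BPR06}. The first is quantifier elimination~\cite[Chapter~2]{BPR06}: every first-order formula over the reals is equivalent to a Boolean combination of polynomial inequalities. The second is the following.

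\begin{theorem}[{Basu, Pollack and Roy~\cite[Chapter~13]{BPR06}}]\label{thm:signs}
Fix $D$. Given $h$ real polynomials of bounded degree in $D$ variables, one can compute in time $O(h^{D+1})$ a set of $O(h^D)$ points at which the polynomials take every vector of signs that they take on $\RR^D$.
\end{theorem}

By the definition of the Hausdorff distance, the condition $d^2(s,s')\le u$ is a fixed first-order formula in $u$ and the vertices of the polylines $s,s'$.\footnote{We use the definition directly. The max--min expression over pairs of segments in Section~6 of the arXiv version of~\cite{CG23} can exceed the Hausdorff distance: it equals $1$ for the polylines with vertices $0,1,3$ and $0,2,3$ on a line, which coincide as sets.} It is therefore decided by the signs of $O(1)$ fixed polynomials, and so is the condition $d^2(s,X)\le u$. In particular, $d^2(s,s')$ is a root of one of $O(1)$ nonzero polynomials in $u$, and can be found in constant time.

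Assume $\eps\le1/6$. We compute $A$ as before, return it if $\Phi=0$, and otherwise form $\mu$. For $T\subseteq S$, a solution $X$ and a number $\tau>0$, the \emph{$T$-pattern} of $(X,\tau)$ records which of the inequalities
\[
  g_X(s)\le j\eps\tau\qquad(s\in T,\ \ j=0,1,\dots,\lceil16k/\eps\rceil)
\]
hold. It is determined by the signs of $O(|T|/\eps)$ polynomials of bounded degree in $(X,\tau)\in\RR^{\kappa+1}$. If $g_X\le16k\tau$ on $T$, and $(X',\tau')$ has the same $T$-pattern as $(X,\tau)$, then
\begin{equation}\label{eq:pattern}
  \bigl|g_X(s)/\tau-g_{X'}(s)/\tau'\bigr|\le\eps\qquad\text{for all }s\in T.
\end{equation}
We use this observation twice.

First, we show that a small sample is accurate for all solutions. By Theorem~\ref{thm:signs}, the pairs $(X,\Phi_X)$ have at most $N=O((n/\eps)^{\kappa+1})$ different $S$-patterns. For the analysis only, choose a family $\XX$ with one solution for each of these patterns. We apply Lemma~\ref{le:estimate} to $\XX$, again with $m=O(\eps^{-2}L)$, and suppose that its conclusion holds. Let $X$ be any solution and $X'\in\XX$ its representative. By~\eqref{eq:bounded} and~\eqref{eq:pattern}, the functions $g_X/\Phi_X$ and $g_{X'}/\Phi_{X'}$ differ by at most $\eps$ on all of $S$. So do their means under $\mu$, and so do their averages over the sample. Hence
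\begin{equation}\label{eq:uniform}
  |\est(X)-\cost(X)|\le3\eps\,\Phi_X\qquad\text{for every solution }X.
\end{equation}

Second, we compute candidates. Let $T:=\{t_1,\dots,t_m\}$ and fix $\tau:=\Phi$. Theorem~\ref{thm:signs} lists $O((m/\eps)^\kappa)$ solutions that realize all $T$-patterns of pairs $(X,\Phi)$. We return a listed solution $Z$ that minimizes $\est(Z)$. Since $\Phi_{X^*}\le2\Phi$, we have $g_{X^*}\le16k\Phi$ by~\eqref{eq:bounded}. By~\eqref{eq:pattern}, some listed solution then has estimate at most $\est(X^*)+\eps\Phi$. Together with~\eqref{eq:uniform}, this gives
\[
  (1-3\eps)\cost(Z)~\le~\est(Z)+3\eps\Phi~\le~\est(X^*)+4\eps\Phi~\le~(1+3\eps)\opt+7\eps\Phi.
\]
Thus $\cost(Z)\le(1+O(\eps))\opt$ with probability at least $\frac12(24k)^{-k}$.

A run takes time $O(n+(m/\eps)^{\kappa+1})=O(n+\eps^{-3\kappa-3}L^{\kappa+1})$. Using~\eqref{eq:absorb}, and rescaling $\eps$ and repeating as in Section~\ref{sec:together}, we obtain the following.

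\begin{theorem}\label{thm:polylines}
Fix positive integers $k$ and $\ell$, and let $\kappa=2k(\ell+1)$. Given $n$ polylines in the plane with at most $\ell$ segments each, and $\eps,\delta\in(0,1/2)$, we can compute in time
\[
  O\Bigl(\bigl(n+\eps^{-3\kappa-3}\log^{\kappa+1}(\eps^{-1})\bigr)\log(1/\delta)\Bigr)
  ~=~O\Bigl(\bigl(n+\eps^{-O(k\ell)}\bigr)\log(1/\delta)\Bigr)
\]
a set of $k$ such polylines whose cost is at most $(1+\eps)\opt$ with probability at least $1-\delta$.
\end{theorem}

\end{document}
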